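\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Aone}{A1}
\newtheorem*{Bone}{B1}
\newtheorem*{Btwo}{B2}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathsf{D}}

\begin{document}

\title[Averaging via freezing at the averaged process]
{Averaging principles for time-inhomogeneous multi-scale SDEs via freezing at the averaged process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the strong averaging principle of Sun, Wang and Xie for time-inhomogeneous multi-scale stochastic differential equations (SDEs), with its full convergence rate. The fast component at time $t$ is compared with the solution of the frozen equation whose parameter is the value of the averaged process at that same time. This parameter is independent of the fast noise, so the theorem follows from a contraction estimate, a covariance estimate and Gronwall's inequality. The proof uses no Poisson equation, no time discretization and no derivative of any coefficient, and it works for Lipschitz coefficients. We also obtain the companion weak averaging principle from Duhamel's formula and interpolation. An example shows that the strong bound is attained for every dissipation rate.
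\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivations}

Let $W^1$ and $W^2$ be independent Brownian motions of dimensions $d_1$ and $d_2$, let $\eps>0$, and consider
\begin{equation}\label{system}
\begin{cases}
dX^\eps_t=b(X^\eps_t,Y^\eps_t)\,dt+\sigma(X^\eps_t,Y^\eps_t)\,dW^1_t, & X^\eps_0=x\in\RR^n,\\[1mm]
dY^\eps_t=\eps^{-1}f(t/\eps,X^\eps_t,Y^\eps_t)\,dt+\eps^{-1/2}g(t/\eps,X^\eps_t,Y^\eps_t)\,dW^2_t, & Y^\eps_0=y\in\RR^m.
\end{cases}
\end{equation}
An averaging principle approximates the slow component $X^\eps$ by the solution of a closed equation. For autonomous systems the subject goes back to Khasminskii \cite{K}. The optimal strong and weak orders in that case are $1/2$ and $1$; see \cite{L,RSX1}.

Sun, Wang and Xie \cite{SWX} found the corresponding rates when the fast equation depends on time and is dissipative at a variable rate $\alpha(t)$. The invariant measure is then replaced by an evolution system of measures $\{\mu^x_t\}$, and the averaged drift is $\bar b(t,x)=\int b(x,y)\,\mu^x_t(dy)$. If $\sigma(x,y)=\sigma(x)$, the averaged equation reads
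\begin{equation}\label{avS}
d\bar X^\eps_t=\bar b(t/\eps,\bar X^\eps_t)\,dt+\sigma(\bar X^\eps_t)\,dW^1_t,\qquad \bar X^\eps_0=x.
\end{equation}
Put $\Lambda_\gamma(s)=\int_s^\infty e^{-\gamma\int_s^t\alpha(u)\,du}\,dt$ and $\Lambda=\Lambda_1$. The main theorem of that paper, \cite[Theorem 3.5]{SWX}, states that
\begin{equation}\label{SWXstrong}
\sup_{t\le T}\EE|X^\eps_t-\bar X^\eps_t|^2\le C_T(1+|x|^4+|y|^4)\,\eps^2\Big[\sup_{t\le T}\Lambda_\gamma^2(t/\eps)+\int_0^{T/\eps}\alpha(s)\Lambda^2(s)\,ds\Big]
\end{equation}
for sufficiently smooth coefficients, where $\gamma\in(0,1)$ is such that $\Lambda_\gamma$ is finite. If $\sigma$ depends on $y$, then $\sigma\sigma^*$ is averaged too (see \eqref{avW} below), and \cite[Theorem 3.9]{SWX} gives, for $\varphi\in C^4_b(\RR^n)$,
\begin{equation}\label{SWXweak}
\sup_{t\le T}|\EE\varphi(X^\eps_t)-\EE\varphi(\bar X^\eps_t)|\le C_{\varphi,T}(1+|x|^2+|y|^2)\,\eps\sup_{t\le T}\Lambda_\gamma(t/\eps).
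\end{equation}

Both estimates are proved in \cite{SWX} with a nonautonomous Poisson equation, extending the method of Pardoux and Veretennikov \cite{PV}. Most of the work concerns regularity. One differentiates the frozen flow twice in $x$ and in $y$, shows that the $x$-derivatives converge as the initial time tends to $-\infty$, and deduces bounds on two derivatives of the corrector. Recent results for related nonautonomous models \cite{KM,SW,XQ} also rest on Poisson equations. Khasminskii's time discretization needs less regularity, but in its usual form it loses part of the rate. For instance, in \cite{RSX2} it gives the order $1/3$, and the order $1/2$ is reached by a Poisson equation under stronger assumptions. Our aim is to prove \eqref{SWXstrong} with neither tool.

\subsection{Main techniques}

Let $Y^z$ solve the fast equation with the slow variable frozen at $z$. It is customary to take for $z$ a past value of $X^\eps$, and to update this value along a grid. One cannot take $z=X^\eps_t$ on all of $[0,t]$ within It\^o calculus, because $X^\eps_t$ anticipates $W^2$. But the solution of \eqref{avS} is a functional of $W^1$ alone. We may therefore take $z=\bar X^\eps_t$ on all of $[0,t]$, and set
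\[
Z_t:=Y^z_t\big|_{z=\bar X^\eps_t}.
\]
Dissipativity bounds $Y^\eps_t-Z_t$ by the recent increments of $\bar X^\eps$ and by the error $X^\eps-\bar X^\eps$ itself, which Gronwall's inequality absorbs. Given $W^1$, the parameter of $Z_t$ is deterministic, so the correlations of $b(\bar X^\eps_t,Z_t)-\bar b(t/\eps,\bar X^\eps_t)$ decay by the Markov property. These two observations prove \eqref{SWXstrong}.

The ingredients surrounding this choice are classical. Synchronous coupling and the pull-back construction of $\mu^x_t$ are used as in \cite{DR,SWX}. The covariance computation is the one made on each cell in Khasminskii's method. Evaluating fluctuations along the averaged path is standard when the fast motion does not depend on the slow one \cite[Chapter 7]{FW}.

Among related works, Pepin \cite{P} also reaches the order $1/2$ by decoupling the slow variable from the fast noise, but he does so with a Girsanov transform, combined with forward--backward martingales and entropy estimates. For autonomous systems with nondegenerate noise, sharp orders under low regularity are obtained in \cite{RSX1} from Poisson equations and Zvonkin's transform. Averaging under Lipschitz and dissipativity conditions is studied in \cite{BF} for fractional equations, with a rate when there is no feedback to the fast variable, and in \cite{SWY} for mean-field forward--backward systems.

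For \eqref{SWXweak} we keep the usual comparison of generators and use the decay of derivatives of the frozen semigroup, as in \cite{CDGOS,SWX}. This part is closer to the Poisson method, with two savings. The decay follows from mere boundedness of derivatives by a Landau--Kolmogorov interpolation, and $\mu^x_t$ is never differentiated.

\subsection{Summary of main results}

Fix $T>0$ and define
\begin{equation}\label{ell}
\kappa(s,t):=e^{-\int_s^t\alpha(u)\,du},\qquad
\ell_\eps(s):=\int_s^T\kappa(s/\eps,t/\eps)\,dt\le\eps\Lambda(s/\eps).
\end{equation}

\emph{Strong averaging principle}: For Lipschitz coefficients and $\sigma=\sigma(x)$, Theorem \ref{strong} bounds the mean square error by $C_T(1+|x|^2+|y|^2)\int_0^T\ell_\eps(s)\,ds$. This implies \eqref{SWXstrong}.

\smallskip
\emph{Weak averaging principle}: For $C^4$ coefficients and bounded, uniformly elliptic $\sigma\sigma^*$, Theorem \ref{weak} bounds the weak error by $C_{\varphi,T}(1+|x|^2+|y|^2)[\ell_\eps(0)+\int_0^T\ell_\eps(s)\,ds]$. This implies \eqref{SWXweak}, even with $\Lambda$ in place of $\Lambda_\gamma$.

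\smallskip
No result of \cite{SWX} is used in the proofs. The theorems on convergent and periodic coefficients in \cite[Sections 4 and 5]{SWX} are deduced there from \eqref{SWXstrong} and \eqref{SWXweak} by comparing two averaged equations, and we do not repeat those deductions.

Section 2 contains two elementary lemmas on the frozen equation. Subsection 3.1 proves the strong principle from them. Subsection 3.2 treats the weak principle, and Section 4 shows that the strong bound is sharp.

\section{Time-inhomogeneous frozen SDEs and evolution system of measures}

In this section we prove a contraction estimate and use it to construct $\mu^x_t$. All coefficients are Borel measurable. Matrices and higher derivatives carry the Hilbert--Schmidt norm $\|\cdot\|$, and $\|\xi\|_2=(\EE|\xi|^2)^{1/2}$. A constant $C$ depends only on the dimensions, on the number $K$ in the assumptions, and on its subscripts. In particular, \emph{it does not depend on $\alpha$}.

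\subsection{Time-inhomogeneous frozen SDEs}

Extend $W^2$ to a two-sided Brownian motion. For $s\in\RR$, let $Y^{s,x,y}$ be the solution of
\[
dY_t=f(t,x,Y_t)\,dt+g(t,x,Y_t)\,dW^2_t,\qquad t\ge s,\quad Y_s=y.
\]
It exists and is unique under our standing assumption:

\begin{Aone}
The function $\alpha:\RR\to(0,\infty)$ is locally integrable and $\int_{-\infty}^0\alpha(u)\,du=\infty$. For every $t$, the maps $f(t,\cdot,\cdot)/\alpha(t)$ and $g(t,\cdot,\cdot)/\sqrt{\alpha(t)}$ are $K$-Lipschitz and have norm at most $K$ at the origin. For all $t,x_1,x_2,y_1,y_2$,
\begin{equation}\label{diss}
\begin{split}
&2\langle y_1-y_2,f(t,x_1,y_1)-f(t,x_2,y_2)\rangle+3\|g(t,x_1,y_1)-g(t,x_2,y_2)\|^2\\
&\qquad\le-2\alpha(t)|y_1-y_2|^2+K\alpha(t)|x_1-x_2|^2.
\end{split}
\end{equation}
\end{Aone}

\begin{remark}
In \cite[Section 3]{SWX} the functions $f,g,\alpha$ are given for $t\ge0$, with $\int_0^\infty\alpha(u)\,du=\infty$, and are extended evenly in $t$. After this extension, the hypotheses made there imply \textbf{A1}. We have dropped differentiability and the finiteness of $\Lambda_\gamma$.
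\end{remark}

Take any filtration for which $W^2$ is a Brownian motion. Let $U$ be a continuous adapted process whose supremum on bounded intervals is square integrable. We say that an adapted process $V$ is \emph{driven by $U$} from time $s$ if $V_s\in L^2$ and
\[
dV_t=f(t,U_t,V_t)\,dt+g(t,U_t,V_t)\,dW^2_t,\qquad t\ge s.
\]
We shall often use that $\partial_r\kappa(r,t)=\alpha(r)\kappa(r,t)$ is positive and has integral at most $1$ over $r\le t$.

\begin{lemma}\label{contraction}
Assume {\bf A1}. If $V$ and $V'$ are driven by $U$ and $U'$ from time $s$, then for $t\ge s$,
\begin{align}
\EE|V_t-V'_t|^2&\le\kappa(s,t)^2\,\EE|V_s-V'_s|^2+K\int_s^t\partial_r\kappa(r,t)\,\EE|U_r-U'_r|^2\,dr,\label{contr}\\
\EE|V_t|^2&\le\EE|V_s|^2+C\Big(1+\sup_{s\le r\le t}\EE|U_r|^2\Big).\label{mom}
\end{align}
\end{lemma}

\begin{proof}
By It\^o's formula and \eqref{diss}, for almost every $t$,
\[
\frac{d}{dt}\EE|V_t-V'_t|^2\le-2\alpha(t)\EE|V_t-V'_t|^2+K\alpha(t)\EE|U_t-U'_t|^2.
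\]
Integrating and using $\kappa^2\le\kappa$, we get \eqref{contr}. Next, \eqref{diss} with $(x_2,y_2)=(0,0)$ and Young's inequality give
\[
2\langle y,f(t,x,y)\rangle+\|g(t,x,y)\|^2\le-\alpha(t)|y|^2+C\alpha(t)(1+|x|^2),
\]
and \eqref{mom} follows in the same way.
\end{proof}

\subsection{Evolution system of measures}

For a Lipschitz function $h$ on $\RR^n\times\RR^m$, possibly vector-valued, write $h_{s,t}(x,y):=\EE h(x,Y^{s,x,y}_t)$.

\begin{lemma}\label{pullback}
Assume {\bf A1}. As $s\to-\infty$, $Y^{s,x,y}_t$ converges in $L^2$ to a limit $\eta^x_t$ that does not depend on $y$. Let $\mu^x_t$ be its law, and put $\bar h(t,x):=\int h(x,y)\,\mu^x_t(dy)$. Then
\begin{equation}\label{mix}
|h_{s,t}(x,y)-\bar h(t,x)|\le C\,{\rm Lip}(h)(1+|x|+|y|)\,\kappa(s,t),\qquad s\le t.
\end{equation}
Moreover, ${\rm Lip}(\bar h(t,\cdot))+|\bar h(t,0)-h(0,0)|\le C\,{\rm Lip}(h)$.
\end{lemma}

\begin{proof}
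For $r\le s\le t$, Lemma \ref{contraction} gives
\[
\|Y^{s,x,y}_t-Y^{r,x,0}_t\|_2\le\kappa(s,t)\|y-Y^{r,x,0}_s\|_2\le C(1+|x|+|y|)\,\kappa(s,t).
\]
The right side tends to $0$ as $s\to-\infty$, so the limit exists and is independent of $y$. Letting $r\to-\infty$ proves \eqref{mix}. In the limit, Lemma \ref{contraction} also gives $\|\eta^{x}_t-\eta^{x'}_t\|_2\le\sqrt K|x-x'|$ and $\|\eta^0_t\|_2\le C$, which prove the last assertion.
\end{proof}

By construction, $\{\mu^x_t\}$ is the evolution system of measures used in \cite{SWX}.

\section{Time-inhomogeneous multi-scale SDEs}

We return to \eqref{system} and impose the following condition on the slow equation.

\begin{Bone}
The maps $b$ and $\sigma$ are $K$-Lipschitz and have norm at most $K$ at the origin.
\end{Bone}

Under \textbf{A1} and \textbf{B1}, the system \eqref{system} has a unique solution, whose supremum on $[0,T]$ has finite moments of all orders. Throughout this section $R:=1+|x|^2+|y|^2$, where $(x,y)$ is the initial condition.

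\begin{remark}\label{scaling}
The functions $\eps^{-1}f(\cdot/\eps,\cdot,\cdot)$, $\eps^{-1/2}g(\cdot/\eps,\cdot,\cdot)$ and $\alpha_\eps:=\eps^{-1}\alpha(\cdot/\eps)$ satisfy \textbf{A1} with the same $K$. Their kernel is $\kappa(s/\eps,t/\eps)$, and by Brownian scaling their evolution system is $\{\mu^x_{t/\eps}\}$. Our constants do not depend on $\alpha$, so it suffices to prove bounds in terms of $\ell_\eps$ for $\eps=1$. In that case we omit $\eps$ from the notation.
\end{remark}

\subsection{Strong averaging principle}

Let $\sigma(x,y)=\sigma(x)$. By Lemma \ref{pullback}, the coefficients of \eqref{avS} are Lipschitz and of linear growth, uniformly in $t$ and $\eps$. Hence \eqref{avS} has a unique strong solution, which is a functional of $W^1$ and satisfies the usual estimates
\begin{equation}\label{incr}
\EE|\bar X^\eps_t|^2\le C_TR,\qquad\EE|\bar X^\eps_t-\bar X^\eps_s|^2\le C_TR\,(t-s),\qquad0\le s\le t\le T.
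\end{equation}

\begin{theorem}\label{strong}
Assume {\bf A1} and {\bf B1}, with $\sigma(x,y)=\sigma(x)$. For all $T,\eps>0$ and all $(x,y)$, the solutions of \eqref{system} and \eqref{avS} satisfy
\begin{equation}\label{mainS}
\sup_{t\le T}\EE|X^\eps_t-\bar X^\eps_t|^2\le C_TR\int_0^T\ell_\eps(s)\,ds
\le C_TR\,\eps^2\Big[\frac12\Lambda^2(0)+\int_0^{T/\eps}\alpha(s)\Lambda^2(s)\,ds\Big].
\end{equation}
In particular, \eqref{SWXstrong} holds.
\end{theorem}

\begin{proof}
For the first inequality we take $\eps=1$, by Remark \ref{scaling}. Put
\[
\mathcal E(t):=\sup_{s\le t}\EE|X_s-\bar X_s|^2<\infty,\qquad
\Theta:=\int_0^T\ell(s)\,ds=\int_0^T\!\!\int_0^t\kappa(s,t)\,ds\,dt.
\]
Let $Y^z_t:=Y^{0,z,y}_t$. The coefficients are Lipschitz, so we can choose a version that is continuous in $(t,z)$. Define $Z_t:=Y^{z}_t|_{z=\bar X_t}$.

Let $\mathscr G_t$ be generated by $\{W^2_r\}_{0\le r\le t}$ and the \emph{whole} path of $W^1$. By independence, $W^2$ is a $(\mathscr G_t)$-Brownian motion, and $Y$ is still driven by $X$ in this filtration. If $\zeta\in L^2$ is $\mathscr G_0$-measurable, then $Y^\zeta$ is driven by the constant process $\zeta$. Indeed, this is clear when $\zeta$ takes finitely many values, and the general case follows by approximation from \eqref{contr} and continuity in $z$.

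\smallskip
(i) \emph{Comparison.} Fix $t\le T$. Since $\bar X_t$ is $\mathscr G_0$-measurable, we can apply \eqref{contr} with $U=X$ and $U'\equiv\bar X_t$. By \eqref{incr}, $\EE|X_s-\bar X_t|^2\le2\mathcal E(t)+C_TR(t-s)$ for $s\le t$. Integrating by parts, we obtain
\begin{equation}\label{compare}
\begin{split}
\EE|Y_t-Z_t|^2&\le K\int_0^t\partial_s\kappa(s,t)\big[2\mathcal E(t)+C_TR(t-s)\big]\,ds\\
&\le2K\mathcal E(t)+C_TR\int_0^t\kappa(s,t)\,ds.
\end{split}
\end{equation}

(ii) \emph{Decorrelation.} For $z\in\RR^n$ put $H_t(z):=b(z,Y^z_t)-\bar b(t,z)$. For $s\le t$, the Markov property gives $\EE[H_t(z)\mid\mathscr G_s]=b_{s,t}(z,Y^z_s)-\bar b(t,z)$. Hence \eqref{mix} and \eqref{mom} yield, for all $z,z'\in\RR^n$,
\[
|\EE\langle H_s(z'),H_t(z)\rangle|\le\|H_s(z')\|_2\,\big\|\EE[H_t(z)\mid\mathscr G_s]\big\|_2
\le C(1+|z|^2+|z'|^2+|y|^2)\,\kappa(s,t).
\]
The random field $H$ is a functional of $W^2$, so it is independent of $\bar X$. We may thus integrate this bound against the law of $(z',z)=(\bar X_s,\bar X_t)$. By \eqref{incr}, for every $\tau\le T$,
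\begin{equation}\label{decor}
\EE\Big|\int_0^\tau H_t(\bar X_t)\,dt\Big|^2=2\int_0^\tau\!\!\int_0^t\EE\langle H_s(\bar X_s),H_t(\bar X_t)\rangle\,ds\,dt\le C_TR\,\Theta.
\end{equation}

(iii) \emph{Conclusion.} We have
\[
X_t-\bar X_t=\int_0^t[b(X_s,Y_s)-b(\bar X_s,Z_s)]\,ds+\int_0^tH_s(\bar X_s)\,ds+\int_0^t[\sigma(X_s)-\sigma(\bar X_s)]\,dW^1_s.
\]
By \textbf{B1}, \eqref{compare}, \eqref{decor} and It\^o's isometry,
\[
\mathcal E(t)\le C_T\int_0^t\mathcal E(s)\,ds+C_TR\,\Theta,\qquad t\le T.
\]
Gronwall's inequality proves the first bound in \eqref{mainS}.

For the second bound, note that $\ell_\eps'=\alpha_\eps\ell_\eps-1$ almost everywhere and $\ell_\eps(T)=0$. Multiplying by $\ell_\eps$ and integrating gives
\[
\int_0^T\ell_\eps(s)\,ds=\frac12\ell_\eps^2(0)+\int_0^T\alpha_\eps(s)\ell_\eps^2(s)\,ds,
\]
and it remains to insert \eqref{ell}. Finally, \eqref{SWXstrong} follows from $\Lambda(0)\le\Lambda_\gamma(0)$ and $R\le2(1+|x|^4+|y|^4)$.
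\end{proof}

\begin{remark}
If $\alpha$ is constant, then $\ell_\eps\le\eps/\alpha$. Thus Theorem \ref{strong} gives the strong order $1/2$ for Lipschitz coefficients. Both noises may be degenerate, and $\sigma$ may be unbounded.
\end{remark}

\subsection{Weak averaging principle}

Now $\sigma$ may depend on $y$. We add the following condition, which is implied by the hypotheses of \cite[Theorem 3.9]{SWX}.

\begin{Btwo}
The maps $b$, $\sigma$, $f(t,\cdot,\cdot)/\alpha(t)$ and $g(t,\cdot,\cdot)/\sqrt{\alpha(t)}$ are of class $C^4$ on $\RR^{n+m}$, and their derivatives of orders $1$ to $4$ are bounded by $K$. Moreover, $K^{-1}I\le\sigma\sigma^*\le KI$.
\end{Btwo}

With an $n$-dimensional Brownian motion $\bar W$, the averaged equation is
\begin{equation}\label{avW}
d\bar X^\eps_t=\bar b(t/\eps,\bar X^\eps_t)\,dt+\big[\overline{\sigma\sigma^*}(t/\eps,\bar X^\eps_t)\big]^{1/2}\,d\bar W_t,\qquad\bar X^\eps_0=x.
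\end{equation}
The square root is smooth near the compact convex set of symmetric matrices between $K^{-1}I$ and $KI$. By Lemma \ref{pullback}, the coefficients of \eqref{avW} are therefore Lipschitz, and \eqref{incr} still holds. We write
\[
c:=(b,\tfrac12\sigma\sigma^*),\qquad\DD:=(\partial_x,\partial_x^2),
\]
so that the slow part of the generator of \eqref{system} is $c\cdot\DD$. The derivatives of $c$ of orders $1$ to $4$ are bounded.

We use two standard facts. Consider an SDE on $[0,T]\times\RR^d$ whose coefficients are $C^4$ in space, with their values at the origin and their derivatives of orders $1$ to $4$ bounded by $M$. Denote its solution by $\xi^{s,z}_t$ and its generator by $\mathscr L_s$.
\begin{itemize}
\item[(F1)] The map $z\mapsto\xi^{s,z}_t$ is four times continuously differentiable in $L^p$ for every $p<\infty$. Its derivatives solve the formally differentiated equations, and their $p$-th moments are bounded in terms of $M,T,p$ and the dimensions. See \cite[Section 2.8]{Kr}.
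\item[(F2)] (Duhamel's formula.) Let $h\in C^2(\RR^d)$ have derivatives of polynomial growth, and put $v(s,z)=\EE h(\xi^{s,z}_t)$. Let $\zeta$ solve a second SDE, with generator $\mathscr L'_s$ and deterministic $\zeta_0$, whose coefficients are Lipschitz and of linear growth uniformly in time. Then
\[
\EE h(\zeta_t)-v(0,\zeta_0)=\int_0^t\EE\big[(\mathscr L'_s-\mathscr L_s)v(s,\cdot)(\zeta_s)\big]\,ds.
\]
\end{itemize}
Fact (F2) combines It\^o's formula with the backward Kolmogorov equation. It needs no continuity of the coefficients in time. Indeed, for $s<s'\le t$, the Markov property and It\^o's formula give
\[
\EE v(s',\zeta_{s'})-\EE v(s,\zeta_s)=\int_s^{s'}\EE\big[\mathscr L'_rv(s',\cdot)(\zeta_r)-\mathscr L_rv(s',\cdot)(\xi^{s,\zeta_s}_r)\big]\,dr.
\]
One sums over a partition and lets the mesh tend to zero, using that $\partial_zv$ and $\partial^2_zv$ are jointly continuous and of polynomial growth.

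After the time change $t\mapsto\int_0^t(1+\alpha(u))\,du$, both facts cover \eqref{system} and the frozen equation, with $x$ regarded as a constant coordinate in the latter. There we use (F1) only qualitatively, since its constants depend on $\alpha$. Uniform bounds come from the next lemma.

\begin{lemma}\label{smooth}
Assume {\bf A1}, {\bf B1} and {\bf B2}. For $0\le s\le t$, put $w_{s,t}(x,y):=c_{s,t}(x,y)-c_{0,t}(x,0)$. Then, for all $(x,y)$,
\begin{align}
\|\partial_x^kc_{s,t}(x,y)\|&\le C,&&1\le k\le4,\label{bounded}\\
\|\partial_x^kw_{s,t}(x,y)\|&\le C(1+|x|+|y|)\,\kappa(s,t)^{1/2},&&0\le k\le2.\label{decay}
\end{align}
\end{lemma}

\begin{proof}
(i) Fix a unit vector $e\in\RR^n$, and let $J_k(t)$ be the $k$-th derivative of $x\mapsto Y^{s,x,y}_t$ in the direction $e$. Define
\[
\rho_0:=1,\qquad\rho_k:=\big(\rho_{k-1}^{2k}+|J_k|^2\big)^{1/(2k)},\quad1\le k\le4.
\]
Then $1\le\rho_{k-1}\le\rho_k$, $|J_k|\le\rho_k^k$ and $\rho_k(s)=1$. Call a positive process $V$ \emph{tame} if $dV=V(\beta\,dt+\theta\,dW^2)$ with $|\beta|+|\theta|^2\le C\alpha$. By It\^o's formula, powers of a tame process are tame. We show by induction that $\rho_k$ is tame and that $\sup_{t\ge s}\EE\rho_k(t)^4\le C$. This is trivial for $k=0$.

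Let $k\ge1$ and $q:=\rho_{k-1}^k$. By the chain rule,
\[
dJ_k=(\partial_yf\,J_k+F)\,dt+(\partial_yg\,J_k+G)\,dW^2.
\]
Here $F$ and $G$ are finite sums of derivatives of $f$ and $g$, of orders $1$ to $k$, applied to copies of $e$ and to vectors $J_i$ with $i<k$ whose indices add up to at most $k$. Hence $|F|\le C\alpha q$ and $\|G\|\le C\sqrt\alpha\,q$. Also, letting $y_2\to y_1$ in \eqref{diss} with $x_1=x_2$ gives
\[
2\langle J_k,\partial_yf\,J_k\rangle+3\|\partial_yg\,J_k\|^2\le-2\alpha|J_k|^2.
\]
Since $q$ is tame, the vector $N:=(q,J_k)$ satisfies $dN=B\,dt+\Sigma\,dW^2$ with
\[
|B|\le C\alpha|N|,\qquad\|\Sigma\|\le C\sqrt\alpha\,|N|,\qquad
2\langle N,B\rangle+3\|\Sigma\|^2\le-2\alpha|N|^2+C\alpha q|N|.
\]
The first two bounds show that $|N|^2=\rho_k^{2k}$ is tame, and hence so is $\rho_k$. Put $p:=4/k\in[1,4]$. By It\^o's formula and Young's inequality, the drift of $\rho_k^4=|N|^p$ is at most
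\[
\frac p2|N|^{p-2}\big(2\langle N,B\rangle+3\|\Sigma\|^2\big)\le\alpha\big(-p|N|^p+Cq|N|^{p-1}\big)\le\alpha\big(-\tfrac12\rho_k^4+C\rho_{k-1}^4\big).
\]
All moments are finite by (F1). Thus $\frac d{dt}\EE\rho_k^4\le\alpha(C-\frac12\EE\rho_k^4)$, which completes the induction.

The $k$-th derivative of $c(x,Y^{s,x,y}_t)$ in the direction $e$ is bounded by $C\rho_k^k\le C\rho_k^4$. Taking expectations and polarizing in $e$, we obtain \eqref{bounded}.

\smallskip
(ii) Write $w=w_{s,t}(\cdot,y)$. Applying \eqref{mix} to both terms of $w$ gives $|w(z)|\le C(1+|z|+|y|)\kappa(s,t)$, while $\|\partial^4w\|\le C$ by \eqref{bounded}. Put $\delta:=\kappa(s,t)^{1/4}\le1$. The cubic Taylor polynomial at $0$ of $\tau\mapsto w(x+\tau\delta e)$ is then bounded on $[0,1]$ by $C(1+|x|+|y|)\delta^4$. All norms on cubic polynomials are equivalent, so its coefficients obey a bound of the same form. That is, $\delta^k\|\partial^kw(x)\|\le C(1+|x|+|y|)\delta^4$ for $k\le3$, and \eqref{decay} follows.
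\end{proof}

\begin{theorem}\label{weak}
Assume {\bf A1}, {\bf B1} and {\bf B2}. For all $T,\eps>0$, $\varphi\in C^4_b(\RR^n)$ and $(x,y)$, the solutions of \eqref{system} and \eqref{avW} satisfy
\begin{equation}\label{mainW}
\sup_{t\le T}|\EE\varphi(X^\eps_t)-\EE\varphi(\bar X^\eps_t)|\le C_{\varphi,T}R\Big[\ell_\eps(0)+\int_0^T\ell_\eps(s)\,ds\Big].
\end{equation}
The bracket is at most $(1+T)\,\eps\sup_{t\le T}\Lambda(t/\eps)$. In particular, \eqref{SWXweak} holds.
\end{theorem}

\begin{proof}
The last two assertions follow from \eqref{ell} and $\Lambda\le\Lambda_\gamma$. To prove \eqref{mainW}, we take $\eps=1$. By \eqref{mom}, $\EE|Y_t|^2\le C(R+\sup_{s\le t}\EE|X_s|^2)$. Inserting this in the slow equation and using Gronwall's inequality, we get
\begin{equation}\label{momXY}
\sup_{t\le T}\EE\big(|X_t|^2+|Y_t|^2\big)\le C_TR.
\end{equation}

(i) Put $\tilde c(s,z):=c_{0,s}(z,0)$. Let $\tilde X^{s,z}$ solve the SDE with generator $\tilde c\cdot\DD$, whose diffusion coefficient is the symmetric square root as in \eqref{avW}. By \eqref{bounded} and \eqref{mom}, fact (F1) applies to this SDE with $M\le C$. Fix $t\le T$ and put $u(s,z):=\EE\varphi(\tilde X^{s,z}_t)$. The spatial derivatives of $u$ of orders $1$ to $4$ are then bounded by $C_{\varphi,T}$.

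Apply (F2) with $\zeta=\bar X$. By \eqref{mix} and \eqref{incr},
\begin{equation}\label{D1}
|\EE\varphi(\bar X_t)-u(0,x)|=\Big|\int_0^t\EE\big[(\bar c-\tilde c)\cdot\DD u\big](s,\bar X_s)\,ds\Big|\le C_{\varphi,T}R\,\ell(0).
\end{equation}
Next append a constant $y$-coordinate to $\tilde X$, and apply (F2) with $\zeta=(X,Y)$. Since $c-\tilde c(s,\cdot)=w_{s,s}$,
\begin{equation}\label{D2}
\EE\varphi(X_t)-u(0,x)=\int_0^t\EE\big[w_{s,s}(X_s,Y_s)\cdot\DD u(s,X_s)\big]\,ds.
\end{equation}

(ii) Fix $s\le t$, and put $v(r,z,y'):=w_{r,s}(z,y')\cdot\DD u(s,z)$ for $r\le s$. By the definition of $w$, we have $v(r,z,y')=\EE v(s,z,Y^{r,z,y'}_s)$. The generators of \eqref{system} and of the frozen equation differ by $c\cdot\DD$. Hence (F2) on $[0,s]$ gives
\[
\EE v(s,X_s,Y_s)=v(0,x,y)+\int_0^s\EE\big[c(X_r,Y_r)\cdot\DD v(r,X_r,Y_r)\big]\,dr.
\]
The left side is the integrand in \eqref{D2}. We bound the first term on the right by \eqref{mix}, and the second by \eqref{decay} and \eqref{momXY}. This yields
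\begin{equation}\label{D3}
|\EE\varphi(X_t)-u(0,x)|\le C_{\varphi,T}R\,\big[\ell(0)+I_{1/2}\big],\qquad I_\theta:=\int_0^T\!\!\int_0^s\kappa(r,s)^\theta\,dr\,ds.
\end{equation}

(iii) It remains to remove the exponent $1/2$. With $A(s):=\int_0^s\alpha(r)\,dr$, the Fourier representation of $a\mapsto e^{-\theta|a|}$ gives
\[
I_\theta=\frac1{2\pi}\int_\RR\frac{\theta}{\theta^2+\lambda^2}\Big|\int_0^Te^{i\lambda A(s)}\,ds\Big|^2d\lambda.
\]
Since $\frac{1/2}{1/4+\lambda^2}\le\frac{2}{1+\lambda^2}$, we have $I_{1/2}\le2I_1=2\int_0^T\ell(s)\,ds$. Now \eqref{D1} and \eqref{D3} imply \eqref{mainW}.
\end{proof}

\section{Example}

The linear system of \cite[Example 6.1]{SWX} shows that the first bound in \eqref{mainS} cannot be improved, whatever the function $\alpha$.

\begin{example}
Let $\alpha$ be as in \textbf{A1}, and consider the scalar equations
\[
dX^\eps_t=Y^\eps_t\,dt+dW^1_t,\qquad dY^\eps_t=-\alpha_\eps(t)Y^\eps_t\,dt+\sqrt{\alpha_\eps(t)}\,dW^2_t,
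\]
with $X^\eps_0=x$ and $Y^\eps_0=1/\sqrt2$. Assumptions \textbf{A1} and \textbf{B1} hold with $K=1$. Here $\mu^x_t=N(0,1/2)$, so $\bar X^\eps_t=x+W^1_t$. We have $\EE|Y^\eps_s|^2=1/2$ for all $s$, and therefore $\EE[Y^\eps_sY^\eps_t]=\frac12\kappa(s/\eps,t/\eps)$ for $s\le t$. Consequently, for all $T,\eps>0$,
\[
\EE|X^\eps_T-\bar X^\eps_T|^2=\EE\Big|\int_0^TY^\eps_t\,dt\Big|^2=\int_0^T\ell_\eps(s)\,ds.
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{BF} C.-E. Br\'ehier and I. Faye, Averaging principle for slow-fast fractional stochastic differential equations, arXiv:2510.04129.

\bibitem{CDGOS} D. Crisan, P. Dobson, B. Goddard, M. Ottobre and I. Souttar, Poisson equations with locally-Lipschitz coefficients and uniform in time averaging for stochastic differential equations via strong exponential stability, arXiv:2204.02679.

\bibitem{DR} G. Da Prato and M. R\"ockner, A note on evolution systems of measures for time-dependent stochastic differential equations, in \emph{Seminar on Stochastic Analysis, Random Fields and Applications V}, Progr. Probab. 59, Birkh\"auser, 2008, 115--122.

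\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.

\bibitem{KM} S. Kassing and A. Miwa, Strong averaging principle and long-time dynamics for fast-slow SDEs with increasing time-scale separation and degenerate noise, arXiv:2608.23462.

\bibitem{K} R. Z. Khasminskii, On the principle of averaging the It\^o's stochastic differential equations, \emph{Kybernetika} 4 (1968), 260--279.

\bibitem{Kr} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.

\bibitem{L} D. Liu, Strong convergence of principle of averaging for multiscale stochastic dynamical systems, \emph{Commun. Math. Sci.} 8 (2010), 999--1020.

\bibitem{PV} E. Pardoux and A. Yu. Veretennikov, On Poisson equation and diffusion approximation 2, \emph{Ann. Probab.} 31 (2003), 1166--1192.

\bibitem{P} B. Pepin, Towards a quantitative averaging principle for stochastic differential equations, arXiv:1709.05240.

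\bibitem{RSX1} M. R\"ockner, X. Sun and L. Xie, Strong and weak convergence in the averaging principle for SDEs with H\"older coefficients, SFB 1283 preprint 19061, Bielefeld, 2019.

\bibitem{RSX2} M. R\"ockner, X. Sun and Y. Xie, Strong convergence order for slow-fast McKean--Vlasov stochastic differential equations, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021), 547--576.

\bibitem{SWY} Y. Sheng, F. Wu and G. Yin, On fast-slow mean-field forward-backward stochastic systems, arXiv:2609.28902.

\bibitem{SW} X. Su and T. Wang, Strong convergence rate for non-autonomous slow-fast SDEs driven by Brownian motions and $\alpha$-stable processes, arXiv:2611.32058.

\bibitem{SWX} X. Sun, J. Wang and Y. Xie, Averaging principles for time-inhomogeneous multi-scale SDEs via nonautonomous Poisson equations, arXiv:2412.09850.

\bibitem{XQ} J. Xiang and H. Qiao, Averaging principles for nonautonomous multiscale McKean--Vlasov stochastic systems, arXiv:2606.12820.

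\end{thebibliography}

\end{document}
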